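\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}{\{\pm1\}^d}
\newcommand{\RAG}{\mathsf{RAG}(n,\cube,p,\sigma)}
\newcommand{\Gnp}{\mathsf{G}(n,p)}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Bern}{\mathsf{Bernoulli}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Block Averages and the Convergence of\\ Random Algebraic Graphs to \ER}
\author{Claude}
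\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random algebraic graph over the hypercube assigns independent uniform vectors $\bx_1,\dots,\bx_n\in\cube$ to its vertices and joins $i$ to $j$ with probability $\sigma(\bx_i\bx_j)$. The main theorem of Bangachev and Bresler \cite{BB23} bounds the KL divergence from this graph to an \ER\ graph in terms of the largest Fourier coefficient of $\sigma$ on each level.

We give a short, self-contained proof of that theorem, with the same hypotheses and the same bound (after correcting a misprinted exponent). The proof rests on one identity: a normalized elementary symmetric polynomial is an average of signed products of \emph{independent} block means. Jensen's inequality then reduces the problem to a single such product, whose moments factor. Hypercontractivity is not used.
\end{abstract}

\tableofcontents

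\section{Introduction}

In a latent space graph, every vertex carries a hidden random vector, and the vectors at the ends of a pair determine its chance of being an edge. The hidden vectors make the edges dependent. As their dimension grows the dependence tends to fade, and one would like to know at what point no test can see it.

Bangachev and Bresler \cite{BB23} studied this question when the latent space is a group. Their central example is $\cube$ under coordinatewise multiplication. Fix a \emph{connection} $\sigma:\cube\to[0,1]$ with mean $p\in(0,1)$. Draw $\bx_1,\dots,\bx_n$ independently and uniformly from $\cube$, and, given these, include each edge $ij$ independently with probability $\sigma(\bx_i\bx_j)$. The law of the resulting graph is written $\RAG$. The testing problem is
\[
H_0: G\sim\Gnp\qquad\text{versus}\qquad H_1: G\sim\RAG .
\]
By Pinsker's inequality, every test fails once the KL divergence between the two laws is $o(1)$. The main theorem of \cite{BB23} bounds this divergence without assuming that $\sigma$ is monotone or invariant under permutations of the coordinates. The results there on thresholds, Lipschitz connections, interval unions and even connections are derived from it. This paper gives a simpler proof of that theorem.

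\subsection{Prior Work}

\paragraph{1. Inner-Product Connections.} The high-dimensional problem goes back to \cite{DGLU11}, and \cite{BDER16} located the transition for dense hard-threshold graphs on the sphere at $d\asymp n^3$. Sharp thresholds are now known for many sparse graphs \cite{DMSWX26a,DMSWX26b,HMS26} and for several classes of soft connections \cite{MWX26,HL26}. These results concern functions of the inner product, so they do not cover a general $\sigma$ on the hypercube. Liu and R\'acz \cite{LR21} proved an inequality, valid for any latent space, that bounds the divergence by moments of the autocorrelation of $\sigma$. It is the first step both in \cite{BB23} and here, and we reprove it as Proposition~\ref{prop:LR}.

\paragraph{2. The Hypercube.} The proof in \cite[Section 3]{BB23} is the only proof of the theorem that we know. It passes to a symmetric function, and then to individual Fourier levels by maximizing over a product of simplices. It next derives two moment bounds for elementary symmetric polynomials from Bonami's hypercontractive inequality \cite{Bon70}. Finally, it sums the resulting series in four cases, using a ratio test and an optimization over the level.

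The same authors later found a much simpler argument for a different criterion \cite[Theorem 1.13]{BB24}, which bounds $\TV^2$ by a constant times $n^3\sum_i\mathbf{Inf}_i[\sigma]^2/(p(1-p))^2$. That criterion does not imply the theorem. The influences sum to at least $\mathbf{Var}[\sigma]$, so for every $\{0,1\}$-valued connection this expression is at least $n^3/d$. It therefore misses, for example, the scale $d\approx n^{3/2}$ that the theorem gives for even threshold connections.

\paragraph{3. Elementary Symmetric Polynomials.} On the hypercube these are the Krawtchouk polynomials. Fine moment estimates appear in \cite{KS19}, and pointwise estimates in \cite{GY14,Tao23,DILV24}. We need none of these. We use instead an idea of Hoeffding \cite[Section 5]{Hoe63}, who wrote a $U$-statistic as an average, over permutations, of sums of independent terms and then applied Jensen's inequality.

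\subsection{Our Proof}

For $1\le s\le d$, let $B_s=\binom ds^{1/2}\max_{|S|=s}|\widehat\sigma(S)|$.

\begin{theorem}[Informal, Theorem~\ref{thm:main}]
Let $d/n$ exceed a large constant, and suppose that the $B_s$ satisfy mild size conditions. Then $\KL(\RAG\,\|\,\Gnp)$ is at most a constant times $n^3/(p(1-p))^2$ times a weighted sum of the squared masses of $(B_s^2)$ on constantly many groups of levels. Levels at a bounded distance $u$ from $\{0,d\}$ have weight $d^{-u}$, and the middle levels have weight $e^{-d/(2en)}$.
\end{theorem}

The idea is visible already on level two. Let $Y_1,Y_2$ be the means of the coordinates of $\bx$ on two disjoint blocks. The product $Y_1Y_2$ is an average of monomials $x_ix_j$ with $i\ne j$. Averaging it over all permutations of the coordinates gives $\binom d2^{-1}\sum_{i<j}x_ix_j$. Hence any convex function of this polynomial has expectation at most that of the same function of $Y_1Y_2$, and $Y_1,Y_2$ are independent. On a higher level we use $r$ blocks, and a fixed monomial supplies the remaining degree. We are free to choose $r$ and the block length, so one lemma serves for all levels.

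Three ideas come from \cite{BB23}: passing to a symmetric function by positivity, grouping the levels and using convexity, and lowering the degree by factoring out a monomial. We add the use of independent blocks in place of hypercontractivity. We also apply convexity to the whole expression $\E(1+f)^k$, rather than to the moments of $f$ separately. What remains is one series in one real variable.

\section{Notation and Preliminaries}

Logarithms are natural, and $q=p(1-p)$. A function on $\cube$ is regarded as a random variable under the uniform measure. For $S\subseteq[d]$ we write $\omega_S(\bx)=\prod_{i\in S}x_i$ and $\widehat h(S)=\E[h\,\omega_S]$, so that $h=\sum_S\widehat h(S)\omega_S$. We have $\omega_S\omega_T=\omega_{S\triangle T}$, and $\E\,\omega_S=0$ unless $S=\emptyset$. Put
\[
\sm(s)=\min(s,d-s),\qquad \phi_s=\binom ds^{-1}\sum_{|S|=s}\omega_S .
\]
A random variable $X$ is \emph{sign-symmetric} if $X$ and $-X$ have the same law. From information theory we use only the chain rule and the convexity of $\KL$.

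\begin{proposition}[Liu and R\'acz \cite{LR21}]\label{prop:LR}
Let $\Gamma=q^{-1}\sum_{S\ne\emptyset}\widehat\sigma(S)^2\omega_S$. Then
\[
\KL\big(\RAG\,\|\,\Gnp\big)\le\sum_{\ell=0}^{n-1}\log\E(1+\Gamma)^\ell .
\]
\end{proposition}

\begin{proof}
Fix $\ell$, and let $\bX=(\bx_1,\dots,\bx_\ell)$ and $Q=\Bern(p)^{\otimes\ell}$. Given $\bX$, the edges from $\ell+1$ to $[\ell]$ are independent of the graph $G_\ell$ induced on $[\ell]$. Their conditional law is $P_\bX=\E_\by\bigotimes_{i\le\ell}\Bern(\sigma(\bx_i\by))$, with $\by$ uniform. By convexity of $\KL$ and concavity of $\log$, the contribution of these edges to the chain rule is
\[
\E\,\KL\big(\E[P_\bX\mid G_\ell]\,\|\,Q\big)\le\E\,\KL(P_\bX\|Q)\le\log\E\sum_{z\in\{0,1\}^\ell}\frac{P_\bX(z)^2}{Q(z)} .
\]
Expand the square using independent copies $\by,\by'$. The sum over $z$ factors, and with $\alpha=\sigma(\bx_i\by)$, $\beta=\sigma(\bx_i\by')$ its $i$th factor is
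\[
\frac{\alpha\beta}p+\frac{(1-\alpha)(1-\beta)}{1-p}=1+\frac{(\alpha-p)(\beta-p)}q .
\]
By orthogonality of the $\omega_S$, the mean of this factor over $\bx_i$ is $1+\Gamma(\by\by')$. Since the $\bx_i$ are independent and $\by\by'$ is uniform, the contribution is at most $\log\E(1+\Gamma)^\ell$.
\end{proof}

\section{The Indistinguishability Theorem and Its Proof}

\begin{theorem}[{\cite[Theorem 3.1]{BB23}}]\label{thm:main}
For each $m\in\mathbb N$ there is a constant $K_m$, depending on $m$ alone, for which the following holds. Let $\sigma:\cube\to[0,1]$ have mean $p\in(0,1)$, let $q=p(1-p)$, and let $d>K_mn$. Define
\[
B_s=\binom ds^{1/2}\max_{|S|=s}|\widehat\sigma(S)|,\qquad
C_m=\sum_{m+1\le\sm(s)\le\frac d{2en}}B_s^2,\qquad
D=\sum_{\sm(s)\ge\frac d{2en}}B_s^2 .
\]
Assume that
\begin{itemize}
\item $d\ge K_m\,n\,(C_m/q)^{2/(m+1)}$,
\item $d\ge K_m\,n\,(B_u^2/q)^{2/u}$ and $d\ge K_m\,n\,(B_{d-u}^2/q)^{2/u}$ for $2\le u\le m$.
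\end{itemize}
Then
\begin{equation}\label{eq:main}
\KL\big(\RAG\,\|\,\Gnp\big)\le\frac{K_mn^3}{q^2}
\left(\sum_{u=1}^m\frac{B_u^4}{d^u}+\sum_{u=0}^m\frac{B_{d-u}^4}{d^u}+\frac{C_m^2}{d^{m+1}}+D^2e^{-\frac d{2en}}\right).
\end{equation}
\end{theorem}

Two comments on the statement come first.

In the arXiv version of \cite{BB23}, the second sum is printed as $\sum_{i=d-m}^dB_i^4/d^i$. The denominator should be $d^{d-i}$, as in \eqref{eq:main}. This is the form reached at the end of the proof there and used in Corollary 4.1 there. The printed form is false. Indeed, $\sigma=(1+\omega_{[d]})/2$ satisfies the hypotheses, and its graph is uniform on $2^{n-1}$ graphs. The divergence is then $\binom{n-1}2\log2$ for every $d$, while the printed bound is $K_mn^3d^{-d}$.

Also, the proof in \cite{BB23} begins by assuming that four terms of the bound are $O_m(1)$, since otherwise it says nothing about total variation. We do not make this assumption, and we obtain \eqref{eq:main} however large its right-hand side is.

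The proof has four steps.
\begin{enumerate}
\item Section~\ref{sec:sym} replaces $\Gamma$ by a nonnegative combination of the $\phi_s$.
\item Section~\ref{sec:blocks} writes each $\phi_s$ as an average of products of independent block means.
\item Section~\ref{sec:scalar} bounds $\E(1+X)^k$ for one sign-symmetric variable $X$.
\item Section~\ref{sec:end} joins these by Jensen's inequality.
\end{enumerate}
Throughout, $k$ is the even member of $\{n-1,n\}$, so that $x\mapsto(1+x)^k$ is convex on $\mathbb R$.

\subsection{Passing to a Symmetric Function}\label{sec:sym}

\begin{proposition}\label{prop:sym}
Let $f=q^{-1}\sum_{s=1}^dB_s^2\phi_s$. Then $\KL\big(\RAG\,\|\,\Gnp\big)\le n\log\E(1+f)^k$.
\end{proposition}

\begin{proof}
For any function $h$ on $\cube$,
\[
\E(1+h)^\ell=1+\sum_{t\ge1}\binom\ell t\sum_{S_1\triangle\cdots\triangle S_t=\emptyset}\widehat h(S_1)\cdots\widehat h(S_t).
\]
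When the Fourier coefficients are nonnegative, this is nondecreasing in each of them and in $\ell$. The definition of $B_s$ gives $0\le\widehat\Gamma(S)\le\widehat f(S)$ for all $S$. So each of the $n$ terms in Proposition~\ref{prop:LR} is at most $\log\E(1+f)^k$.
\end{proof}

\subsection{Every Level Is an Average of Block Products}\label{sec:blocks}

\begin{lemma}\label{lem:blocks}
Let $1\le s\le d$, $0\le r\le\sm(s)$ and $L\ge1$ be integers with $2rL\le d$. Then $\phi_s$ is an average of sign-symmetric functions $g$, each satisfying
\[
\E\,g^{2j}\le(j/L)^{rj}\qquad\text{for all integers }j\ge1 .
\]
\end{lemma}

\begin{proof}
Fix disjoint blocks $V_1,\dots,V_r\subseteq[d]$ of size $L$. Their union $V$ has at most $d/2$ elements. If $s\le d/2$, choose a set $T$ of size $s-r$ disjoint from $V$. If $s>d/2$, choose a set $T$ of size $s+r$ containing $V$. Define
\[
g=\omega_T\,Y_1\cdots Y_r,\qquad Y_i=\frac1L\sum_{v\in V_i}x_v .
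\]
Multiplying out shows that $g$ is an average of monomials $\omega_{T\triangle\{v_1,\dots,v_r\}}$ with $v_i\in V_i$, and each of these has degree exactly $s$. The average of such a monomial over all permutations of the coordinates is $\phi_s$. Hence $\phi_s$ is the average of the permuted copies of $g$, all of which have the same law as $g$.

If $T\not\subseteq V$, negating one coordinate in $T\setminus V$ negates $g$. Otherwise $T=\emptyset$ and $r=s\ge1$, and negating the coordinates in $V_1$ negates $g$. So $g$ is sign-symmetric.

Finally, $L^{2j}\,\E\,Y_i^{2j}$ counts the words of length $2j$ over $V_i$ in which every letter occurs an even number of times. Each such word arises by pairing the $2j$ positions and giving a letter to each pair. The number of pairings is $1\cdot3\cdots(2j-1)$, which is at most $j^j$ by the AM--GM inequality. Thus $\E\,Y_i^{2j}\le(j/L)^j$. The $Y_i$ are independent and $|\omega_T|=1$, so the moment bound follows.
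\end{proof}

\subsection{An Estimate in One Variable}\label{sec:scalar}

Put $c_\rho=6\sum_{j\ge1}j^\rho2^{-j}$. These constants increase with $\rho$, and $c_0=6$.

\begin{lemma}\label{lem:scalar}
Let $\rho\ge0$ be an integer and let $a\ge0$. Let $X$ be sign-symmetric with $\E X^{2j}\le(aj^\rho)^j$ for $1\le j\le n/2$. If $\rho\ge2$, assume also that $an^\rho\le1/6$. Then
\[
\log\E(1+X)^k\le c_\rho\,n^2a .
\]
\end{lemma}

\begin{proof}
The odd moments vanish, and $\binom k{2j}\le n^{2j}/(2j)!\le n^{2j}/(j!\,j^j)$. Therefore
\[
\E(1+X)^k\le1+\sum_{j=1}^{k/2}\frac{(n^2aj^{\rho-1})^j}{j!}.
\]
For $\rho\le1$ the right side is at most $e^{n^2a}$. For $\rho\ge2$, the inequality $j!\ge(j/e)^j$ bounds the $j$th term by $(en^2aj^{\rho-2})^j$. The base of this power is at most $ean^\rho<1/2$, so the term is at most $en^2aj^{\rho-2}2^{1-j}\le6n^2aj^\rho2^{-j}$. Sum over $j$ and use $\log(1+x)\le x$.
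\end{proof}

\subsection{Completing the Proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=m+3$ and $K_m=2c_{m+1}M^2(4M)^{m+1}$, so that $K_m\ge20M^2$. Partition the levels $s\in[d]$ into $M$ nonempty classes $I_0,\dots,I_{m+2}$, and let $w_u=q^{-1}\sum_{s\in I_u}B_s^2$. The table gives the classes, along with the parameters to be used in Lemma~\ref{lem:blocks}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
u&\text{levels in }I_u&q\,w_u&r&L\\\hline
0&s=d&B_d^2&0&\lfloor d/(2M)\rfloor\\
1,\dots,m&\sm(s)=u&B_u^2+B_{d-u}^2&u&\lfloor d/(2M)\rfloor\\
m+1&m+1\le\sm(s)\le d/(2en)&C_m&m+1&\lfloor d/(2M)\rfloor\\
m+2&\sm(s)\ge d/(2en)&D&\lceil d/(2en)\rceil&2n
\end{array}
\]
The last two classes are disjoint because $d/(2en)$ is irrational. In every row, $r\le\sm(s)$ and $2rL\le d$. For the last row this is because $2rL\le2d/e+4n$ and $d\ge16n$.

The function
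\[
f=\frac1M\sum_{u=0}^{m+2}\ \sum_{s\in I_u}\frac{MB_s^2}q\,\phi_s
\]
is a convex combination of the functions $Mw_u\phi_s$ with $s\in I_u$. By Lemma~\ref{lem:blocks}, it is then a convex combination of sign-symmetric functions $X=Mw_ug$ satisfying $\E X^{2j}\le\big(M^2w_u^2(j/L)^r\big)^j$. By Jensen's inequality, one of these $X$ has $\E(1+f)^k\le\E(1+X)^k$. Proposition~\ref{prop:sym} now gives
\begin{equation}\label{eq:reduced}
\KL\big(\RAG\,\|\,\Gnp\big)\le n\log\E(1+X)^k .
\end{equation}
We apply Lemma~\ref{lem:scalar} to this $X$, according to its class $u$.

\medskip\noindent\textbf{Case 1)} $u\le m+1$. Here $L\ge d/(4M)$, so we may take $\rho=u$ and $a=M^2w_u^2(4M/d)^u$. When $u\ge2$, the hypotheses of the theorem give $w_u\le2\big(d/(K_mn)\big)^{u/2}$. Hence, as the lemma requires,
\[
an^u\le4M^2(4M/K_m)^u\le64M^4/K_m^2<1/6 .
\]

\noindent\textbf{Case 2)} $u=m+2$. For $j\le n/2$ we have $(j/L)^r\le4^{-r}\le e^{-d/(2en)}$. So we may take $\rho=0$ and $a=M^2w_u^2e^{-d/(2en)}$.

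\medskip
In both cases, \eqref{eq:reduced} and Lemma~\ref{lem:scalar} bound the divergence by $c_{m+1}n^3a$. Since $(B_u^2+B_{d-u}^2)^2\le2(B_u^4+B_{d-u}^4)$, the number $a$ is at most $2M^2(4M)^{m+1}q^{-2}$ times the expression in parentheses in \eqref{eq:main}. This proves \eqref{eq:main}.
\end{proof}

\section{Discussion and Further Directions}

\paragraph{1. Moments of Elementary Symmetric Polynomials.} The middle-level moment bound of \cite[Theorem 3.5]{BB23}, obtained there from hypercontractivity, also follows from Lemma~\ref{lem:blocks} when $d\ge16t$. Let $t\ge2$ be an integer and let $\sm(s)\ge d/(2et)$. Take $r=\lceil d/(2et)\rceil$, $L=2t$ and $j=\lceil t/2\rceil$. Then $2rL\le d$ and $j/L\le1/3$, so the triangle inequality gives
\[
\|\phi_s\|_t\le\|\phi_s\|_{2j}\le3^{-r/2}\le e^{-d/(4et)} .
\]

\paragraph{2. Sublinear Dimension.} Our proof keeps the restriction $d=\Omega(n)$. For $\{0,1\}$-valued connections, any argument that starts from Proposition~\ref{prop:LR} has this restriction \cite[Section 8.1]{BB23}. On the sphere, \cite{MWX26} reaches $d=o(n)$ by studying the posterior law of the latent vectors instead of revealing them. The identity behind Lemma~\ref{lem:blocks} holds pointwise, so it remains true under any posterior, but the block means need no longer be independent.

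\begin{problem}
For which connections do the block means remain close enough to independent under the posterior to give a bound like \eqref{eq:main} when $d=o(n)$?
\end{problem}

\end{document}
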